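\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pT}{\partial_T}
\newcommand{\na}{\nabla}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The Milne model with matter of arbitrary mass]{Nonlinear stability of the Milne model with collisionless matter of arbitrary mass}
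\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every spatially closed 3+1-dimensional Milne model is future nonlinearly stable for the Einstein--Vlasov system with any collection of particle masses $m\geq0$. Massless particles are included. There is no assumption on the momentum support, and the momentum weight is the one dictated by finite energy density. We obtain the optimal decay rate and the leading term of the metric, modified scattering for massive particles, and homogenization for massless ones. The proof combines a wave gauge in which the linearized equations decouple with $L^2$-estimates, uniform in the mass, along the unstable directions of the geodesic flow.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cosmological spacetimes and stability}
Let $(M,\ga)$ be a closed, connected 3-manifold of sectional curvature $-1$. Up to scaling, every negative Einstein metric in dimension three is of this type. The associated \emph{Milne model} is the vacuum spacetime
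\begin{equation}
\big((0,\infty)\times M,\ -dt^2+t^2\ga\big).
\end{equation}
Andersson and Moncrief proved its future stability in vacuum \cite{AM04,AM11}. Later results cover several matter models, among them Klein--Gordon fields \cite{FW,WaJ} and dust \cite{FOW}. This paper is about collisionless matter.

\subsection{The stability problem for the Einstein--Vlasov system}
We allow finitely or countably many species, with masses $m_n\geq0$. The distribution function $f_n\geq0$ lives on the future mass shell $\{\overline g^{-1}(p,p)=-m_n^2\}$, which has fibre measure $\mu_n$, and it is constant along the geodesic flow. The metric satisfies
\begin{equation}\label{EV}
\Ric[\overline g]-\tfrac12R[\overline g]\,\overline g=\cT=\sum_n\cT_n,\qquad \cT_n=\int f_n\,p\otimes p\ \mu_n .
\end{equation}
The Cauchy problem goes back to Choquet-Bruhat \cite{CB}, and Ringstr\"om proved stability under accelerated expansion \cite{Ri13}. Minkowski space is stable for massive \cite{FJS21,LT} and for massless particles \cite{Ta}. In both cases the support assumptions have been removed \cite{WaX,BFJST}.

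Less is known for the Milne model. Andersson and Fajman \cite{AF} proved its stability for particles of mass one, with data $(g_0,k_0,f_0)\in H^6\times H^5\times H^5$ of compact momentum support. The rescaled metric converges at the rate $t^{-1+\epsilon}$. They left the case of non-compact support open. Barzegar and Fajman \cite{BF} added charge, keeping the positive mass, the compact support, the regularity and the loss in the rate. To our knowledge these are the strongest previous results.

\subsection{Stability for all masses -- Main theorem}

\subsubsection{Rescaling}
We set $T=\log t$ and write
\begin{equation}\label{metric}
\overline g=e^{2T}G,\qquad G=G_0+h,\qquad G_0=-dT^2+\ga .
\end{equation}
Distribution functions are regarded as functions of $(T,x,p)$, where $p\in T_x^*M$ is the spatial part of the momentum covector. On the Milne model $|p|=|p|_\ga$ is conserved.

\subsubsection{Difficulties at high velocities}
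A massless particle follows the geodesic flow of $\ga$, with $T$ as arclength. This flow is Anosov, so each derivative of $f$ costs a factor $e^T$. Sobolev energies of the kind used in \cite{AF} then bound $\cT$ in $H^\ell$ only by $e^{(\ell-2)T}$, which does not decay for $\ell\ge2$. A particle of mass one and large momentum behaves in the same way up to the time $t\approx|p|$.

\subsubsection{A new estimate for momentum averages}
Half of the directions in phase space do not suffer this growth. We introduce vector fields $U_i$ which project to a frame of $M$ and approximate the weak unstable distribution of the flow. Spatial derivatives of momentum averages can be expressed through the $U_i$ alone. We commute the transport equation with the $U_i$ and with $(e^{-T}+m)\partial_p$. The metric perturbation couples these two families at a borderline rate. The coupling is triangular to leading order, so it costs only a small power of $t$. The estimate is uniform in $m\in[0,1]$. By scaling, it therefore applies to every dyadic momentum shell of every species.

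\subsubsection{Structure of the proof}
In a suitable wave gauge, $e^Th$ solves a wave equation with a nonnegative elliptic operator. Its only non-decaying source is the rest mass density. We control this density through its continuity equation, which is the key idea of \cite{AF}. We then subtract its Newtonian potential from $e^Th$. This avoids any loss of decay, even at top order, and a bootstrap argument concludes.

Several other ingredients have precedents. Wave gauges with source terms adapted to the expansion follow \cite{Ri08}. The recent work \cite{BFW} on fluids uses such a gauge together with the better decay of a time derivative of the density. Commuting vector fields for relativistic transport equations were developed in \cite{FJS17}. Unstable vector fields were applied to linear Vlasov fields on asymptotically hyperbolic manifolds in \cite{VV}, and dyadic localization in momentum appears in \cite{TV}. Nonlinear, non-relativistic Vlasov equations on negatively curved manifolds are studied in \cite{CHR}. Section \ref{s:massless} adapts the link between horocyclic derivatives and the Laplacian exploited in \cite{DFG}.

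\subsubsection*{Main theorem}
The notation is explained below the statement.

\begin{thm}\label{T1}
Let $s\geq4$ be an integer and $\de=1/(10s)$. There are $\varepsilon,C>0$, depending only on $(M,\ga)$ and $s$, with the following property. Let $t_0\geq1$, let the masses $m_n\geq0$ be arbitrary, and let $(g_0,k_0,(f_{n,0}))$ be initial data for \eqref{EV} with
\begin{equation}\label{data}
\cD:=t_0\|t_0^{-2}g_0-\ga\|_{H^s}+t_0\|t_0^{-1}k_0-\ga\|_{H^{s-1}}+\sum_n\tn{f_{n,0}}_{m_n,s-1}\leq\varepsilon\,t_0^{\de}.
\end{equation}
Then the data have a development of the form \eqref{metric} on $[t_0,\infty)\times M$ which is future timelike and null geodesically complete. It satisfies
\begin{equation}\label{rates}
\|h-Ph\|_s\leq\frac{C\cD}{t},\qquad \|Ph\|_s\leq\frac{C\cD\,(1+\log(t/t_0))}{t}.
\end{equation}
\end{thm}

Initial data are required to satisfy the constraints. The sign of the second fundamental form is such that the Milne model has data $(t_0^2\ga,t_0\ga,0)$. We write $\|h\|_s=\|h\|_{H^s(M)}+\|\pT h\|_{H^{s-1}(M)}$. The operator $P$ is the $L^2$-projection onto the finite-dimensional space $\cK$ of tracefree Codazzi tensors of $\ga$. Both $\cK=0$ and $\cK\neq0$ occur, cf.\ \cite{AM04}.

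With $b=\sqrt{m^2+|p|^2}$, the norm $\tn{\cdot}_{m,\ell}$ is defined in \eqref{norm} and is equivalent to
\[
\sum_{j\in\mathbb Z}2^{5j/2}\sum_{\alpha+\alpha'\leq\ell}\big\|b^{\alpha'}\na_x^\alpha\partial_p^{\alpha'}f\big\|_{L^2(2^j\leq b\leq2^{j+1})}.
\]

The next theorem describes the late-time behavior. Here $\Theta=dT^2+\ga$, and $L\geq0$ is the elliptic operator \eqref{L}.

\begin{thm}\label{T2}
For each solution in Theorem \ref{T1} the following holds.
\begin{enumerate}
\item[(i)] There are a function $0\leq\rho_\infty\in H^{s-2}$, whose integral is the total rest mass, and a solution of $\pT^2w_{\rm lin}+Lw_{\rm lin}=0$ such that, with $\Phi=(3-\Delta)^{-1}\rho_\infty$ and for every $\sigma>0$,
\begin{align*}
h&=t^{-1}(\Phi\Theta+w_{\rm lin})+O(t^{-2+\sigma})&&\text{in }H^{s-1},\\
\cT&=t^{-1}\rho_\infty\,dT^2+O(t^{-2+\sigma})&&\text{in }H^{s-2}.
\end{align*}
\item[(ii)] Let $\Xi=\int_{t_0}^t h_{00}\,dt'$. Then $\Xi=\Phi\log t+O(1)$ in $H^{s-1}$. If $m_n>0$, then $f_n(T,x,p+\frac{m_n}2d_x\Xi)$ converges in $L^1(T^*M)$ as $t\to\infty$.
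\item[(iii)] If $m_n=0$, there are constants $u_n\geq0$ and $c>0$ such that
\[
t^2\cT_n=u_n\big(dT^2+\tfrac13\ga\big)+O(t^{-c})\quad\text{in }H^{s-2}.
\]
Moreover, $u_n>0$ unless $f_n=0$.
\end{enumerate}
\end{thm}

So massive matter approaches dust, whereas massless matter approaches a homogeneous and isotropic radiation fluid. The factor $t_0^\de$ in \eqref{data} allows arbitrarily large total mass and gives the following consequence.

\begin{cor}\label{C3}
Consider an expanding FLRW solution of \eqref{EV} with slices homothetic to $(M,\ga)$ and with $f_n=F_n(|p|)$, where $\sum_n\tn{F_n}_{m_n,s}$ is finite. No smallness is assumed. Let initial data be sufficiently close, in the norms appearing in \eqref{data}, to those of one of its slices. Then they have a future complete development, to which Theorems \ref{T1} and \ref{T2} apply from some time on.
\end{cor}

\subsection{Remarks}
For $m=1$, the norm $\tn{f}_{1,\ell}$ is bounded by the Sobolev norm with weights $b^{q+\alpha'}$, for any $q>5/2$. The norm of \cite{AF} has $q\geq3$, so the data considered there are covered. Our weight cannot be relaxed: the function $b^{-4}\log^{-a}(1+b)$ has finite norm exactly when it has finite energy density, namely for $a>1$.

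Both rates in \eqref{rates} are attained, see Proposition \ref{sharp}. They refer to our wave gauge, while \cite{AF} uses a constant mean curvature gauge. We need two derivatives fewer than \cite{AF}, but we do not claim that $s=4$ is optimal.

\subsection{Overview of the paper}
Section 2 derives the equations, and Section 3 introduces the norms. Sections 4--6 estimate the matter on a given decaying metric. Section 7 estimates the metric. Theorem \ref{T1} and Corollary \ref{C3} are proved in Section 8, and Theorem \ref{T2} in Section 9. The appendix contains the linearization of the Ricci tensor.

\section{Preliminaries}
We write $\na$ and $\Delta=\na^i\na_i$ for the connection and the Laplacian of $\ga$, and $\hn$ for the connection of $G_0$. The index $0$ refers to $\pT$. Tensor norms are taken with respect to $\Theta$.

\subsection{3-dimensional hyperbolic metrics}
A symmetric spacetime 2-tensor splits into four parts: the $00$-part, the $0i$-part, the spatial trace part and the spatial tracefree part. Let $\cM$ multiply these by $4$, $2$, $4$ and $-2$, respectively, and set
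\begin{equation}\label{L}
L=-\Delta+\cM-1 .
\end{equation}

\begin{lem}\label{spec}
We have $L\geq0$ and $\ker L=\cK$. For functions $u$, $L(u\Theta)=((3-\Delta)u)\Theta$.
\end{lem}

\begin{proof}
On the first three parts, $L$ equals $3-\Delta$, $1-\Delta$ and $3-\Delta$. For a tracefree spatial tensor $\xi$ we have $[\na^i,\na_j]\xi_{ik}=-3\xi_{jk}$. Integration by parts gives the classical Bochner identity
\[
\langle L\xi,\xi\rangle=\|\na\xi\|^2-3\|\xi\|^2=\tfrac12\|\na_i\xi_{jk}-\na_j\xi_{ik}\|^2+\|\Div\xi\|^2 .
\]
Tracefree Codazzi tensors are divergence-free, so the kernel is $\cK$.
\end{proof}

\subsection{Variables and gauge}
Let $\Gamma$ and $\widehat\Gamma$ be the Christoffel symbols of $G$ and $G_0$. Our gauge condition is $\cC=0$, where
\[
\cC_\nu=G_{\nu\mu}G^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\widehat\Gamma^\mu_{\alpha\beta})-2h_{0\nu}.
\]
The reduced Einstein equations are
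\begin{equation}\label{reduced}
\Ric[\overline g]_{\mu\nu}-\na^G_{(\mu}\cC_{\nu)}+\cC_0G_{\mu\nu}=\cT_{\mu\nu}-\tfrac12(\tr_G\cT)G_{\mu\nu}.
\end{equation}
By the computation in the appendix, they take the form
\begin{equation}\label{wave}
-G^{\alpha\beta}\hn_\alpha\hn_\beta h+2\pT h+\cM h=F(h,\hn h)+2\cT-(\tr_G\cT)G .
\end{equation}
The function $F$ is smooth, has no explicit dependence on $T$, and vanishes to second order at the origin.

At $T_0=\log t_0$ we prescribe
\[
h_{0\nu}=0,\qquad h_{ij}=(t_0^{-2}g_0-\ga)_{ij},\qquad \pT h_{ij}=2(t_0^{-1}k_0-t_0^{-2}g_0)_{ij},
\]
and we determine $\pT h_{0\nu}$ from $\cC=0$. Under \eqref{data} this gives
\begin{equation}\label{h0}
\|h(T_0)\|_s\lesssim\cD e^{-T_0}.
\end{equation}

\subsection{Vlasov matter}
Fix a species of mass $m$ and put
\[
E=\sqrt{m^2e^{2T}+|p|^2},\qquad v=p/E,\qquad Q=I-v\otimes v .
\]
Let $N$, $\beta$ and $\widetilde G$ be the lapse, shift and spatial metric of $G$. The mass shell relation $G^{-1}(p,p)=-m^2e^{2T}$ gives
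\[
-p_0=E(1+\psi(h,v)),\qquad 1+\psi=N\sqrt{1+(\widetilde G^{ij}-\ga^{ij})v_iv_j}-\beta^iv_i .
\]
For small $h$, the function $\psi$ is smooth on the \emph{closed} ball $|v|\leq1$. It does not depend on $m$ or $T$, and $\psi(0,v)=0$.

Geodesics parametrized by $T$ form the Hamiltonian flow of $-p_0$. In a $\ga$-orthonormal frame $e_i$, let $H_i$ be the horizontal lifts and let $V_i=\partial_{p_i}$. The transport equation is $\bX f=0$, where
\begin{equation}\label{vlasov}
\begin{gathered}
\bX=\pT+\bX_0+\bY,\qquad \bX_0=v^iH_i,\qquad \bY=A^iH_i+EB^iV_i,\\
A=\psi v+Q\,\partial_v\psi,\qquad B=-\partial_h\psi\cdot\na h .
\end{gathered}
\end{equation}
The flow preserves the Liouville measure $dx\,dp$, both factors being defined by $\ga$.

\subsection{Energy momentum tensor}
In canonical coordinates the fibre measure is
\[
e^{-2T}\big(G^{0\nu}p_\nu|\det G|^{1/2}\big)^{-1}dp_1dp_2dp_3 .
\]
The species therefore contributes
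\begin{equation}\label{T}
\cT=e^{-2T}\int fE\,\tau(h,v)\,dp,\qquad \tau(0,v)=(-dT+v)\otimes(-dT+v),
\end{equation}
where $\tau$ is again smooth for $|v|\leq1$. Integrating \eqref{vlasov} over the fibres gives the continuity equation for the rest mass density:
\begin{equation}\label{cont}
\rho=m\int f\,dp,\qquad \pT\rho+\Div\int m(v+A)f\,dp=0 .
\end{equation}

\section{Norms and smallness}

\subsection{Norms -- distribution function}
Fix $0\leq\chi\in C_c^\infty((\frac14,1))$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}r)=1$ for $r>0$. Define
\begin{equation}\label{norm}
f^{(j)}(x,p)=2^{4j}\big(\chi(2^{-j}b)f\big)(x,2^jp),\qquad \tn{f}_{m,\ell}=\sum_{j\in\mathbb Z}\|f^{(j)}\|_{H^\ell(T^*M)},
\end{equation}
where $H^\ell$ refers to the Sasaki metric of $\ga$.

For a given metric the transport equation is linear, and $-p_0$ is homogeneous of degree one in $(m,p)$. So the species $(m,\chi(2^{-j}b)f_0)$ and $(2^{-j}m,f_0^{(j)})$ produce the same $\cT$ and the same $\rho$ at all times. We may therefore replace each species by its rescaled dyadic pieces. From now on all species are \emph{normalized}, which means that
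\begin{equation}
0\leq m\leq1,\qquad f_0=f(T_0)\text{ is supported in }\{\tfrac14\leq b\leq1\}.
\end{equation}
We write $\ell=s-1\geq3$. The last term in \eqref{data} becomes $\cD_f=\sum_n\|f_{n,0}\|_{H^\ell}$.

\subsection{Smallness and constants}
Fix $\eta_0>0$ so small that $\|h\|_{H^s}\leq\eta_0$ implies $|h|\leq\frac1{10}$. In Sections 4--6 we consider one normalized species on a given metric satisfying
\begin{equation}\label{small}
\|h\|_{H^s}\leq\eta_0,\qquad \|h\|_{H^s}\leq C_he^{-(1-\de)T}\qquad\text{on }[T_0,T_1).
\end{equation}
In these sections $\de$ may be any number in $(0,1/(10s)]$. Constants depend on $(M,\ga)$, $s$, $\de$ and $C_h$, but never on $m$, $T_0\geq0$, $T_1$ or $f$. Energy identities are written for smooth functions. They extend to the stated regularity by the usual mollification.

\section{Control of the momentum support}
Set $\la=e^{-T}+m$.

\begin{lem}\label{supp}
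There are $c_0>0$ and $C_0\geq1$ such that $f(T)$ is supported in
\[
\Omega_T=\{E\geq c_0,\ |p|\leq C_0e^{\de T}\}.
\]
On this set,
\begin{equation}\label{sizes}
e^T\la\lesssim E\lesssim e^{(1+\de)T}\la,\qquad \la\lesssim b\lesssim e^{\de T},\qquad b\leq E .
\end{equation}
\end{lem}

\begin{proof}
Along a characteristic, the covariant derivative of $p$ is $EB$, and $|B|\lesssim e^{-(1-\de)T}$. Hence
\begin{equation}\label{logE}
\frac{d}{dT}\log E=1-|v|^2+O(e^{-(1-\de)T}),\qquad \frac{d|p|}{dT}\lesssim(|p|+e^T)e^{-(1-\de)T}.
\end{equation}
Initially $E\geq\frac14$ and $|p|\leq1$, so the first claim follows by integration. The bounds \eqref{sizes} follow from $\max(c_0,me^T)\leq E\leq me^T+|p|$ and $e^{-T}E\leq b$.
\end{proof}

\section{$L^2$-estimates for the distribution function}
In Sections 5 and 6 we pass to the orientation cover if necessary. An oriented 3-manifold is parallelizable, so we can fix a global orthonormal frame $e_i$. Then $T^*M=M\times\mathbb R^3$. We let $e_i$ act at fixed $p_j=p(e_j)$, so that $H_i=e_i+\ga(\na_{e_i}e_j,e_k)\,p_kV_j$.

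\subsection{Vector fields and coefficients}
Define
\begin{equation}
K=|p|^2I-p\otimes p,\qquad S=K/b,\qquad U_i=H_i+S_{ij}V_j .
\end{equation}
For $m=0$ the $U_i$ span the weak unstable distribution of the geodesic flow. We have
\begin{equation}\label{S}
0\leq S\leq|p|I,\qquad SQ=QS=S,\qquad S^2-K=-m^2S/b .
\end{equation}

We call $q(T,x,p)$ a \emph{symbol} if $|e^IV^Jq|\leq C_{IJ}b^{-|J|}$ on $\Omega_T$ for all strings of indices $I,J$, uniformly in $m$ and $T$. By \eqref{sizes}, the following are symbols:
\[
p/b,\quad v,\quad b/E,\quad S/b,\quad V_iS,\quad \la/b,\quad e^T\la/E,\quad e^{-(1+\de)T}E/\la,\quad e^{-\de T}b .
\]
We use the letter $q$ for any symbol. Then $U_i=e_i+q_{ij}bV_j$. Consequently $U_i$ and $\la V_i$ map symbols to symbols, and schematically
\begin{equation}\label{brackets}
[U_i,U_j]=qU+qbV,\qquad [U_i,V_j]=qV .
\end{equation}
For $F$ supported in $\Omega_T$, integration by parts in $p$ gives
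\begin{equation}\label{ibp}
e_i\int F\,dp=\int(U_iF+q_iF)\,dp .
\end{equation}

For a coefficient $c(T,x,p)$ and $r\geq2$ let
\begin{gather*}
[c]_i(T,x)=\sup_{p:\,(x,p)\in\Omega_T}\ \sum_{|I|\leq i,\,|J|\leq\ell}b^{|J|}|e^IV^Jc|,\\
\|c\|_{(r)}=\|[c]_0\|_{L^\infty(M)}+\|[c]_1\|_{L^3(M)}+\|[c]_r\|_{L^2(M)} .
\end{gather*}
Symbols satisfy $\|q\|_{(r)}\lesssim1$.

For $r\leq2$, let $\cP_r$ consist of the finite sums of terms $q\cdot\varphi(x,v,(e^Ih)_{|I|\leq r})$, where $\varphi$ is a fixed smooth function which vanishes for $h=0$. The chain rule bounds $[c]_i$ by products of derivatives of $h$, and these do not depend on $p$. Since $H^{s-r}(M)$ is an algebra contained in $L^\infty\cap W^{1,3}$, we obtain
\begin{equation}\label{moser}
\|c\|_{(s-r)}\lesssim\|h\|_{H^s}\qquad\text{for }c\in\cP_r .
\end{equation}

\begin{lem}\label{prod}
If $F$ is supported in $\Omega_T$ and $0\leq i\leq r$, then
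\[
\|[c]_iF\|_{L^2}\lesssim\|c\|_{(r)}\sum_{|I|\leq i}\|U^IF\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $\overline F(x)=\|F(x,\cdot)\|_{L^2(dp)}$. Applying \eqref{ibp} to $F^2$ gives $|e_i\overline F|\lesssim\overline{U_iF}+\overline F$. The embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ on $M$ then yield
\[
\|\overline F\|_{L^6}\lesssim\sum_{|I|\leq1}\|U^IF\|_{L^2},\qquad \|\overline F\|_{L^\infty}\lesssim\sum_{|I|\leq2}\|U^IF\|_{L^2}.
\]
Now use H\"older's inequality on $M$, with exponents $(\infty,2)$ for $i=0$, $(3,6)$ for $i=1$, and $(2,\infty)$ for $i\geq2$.
\end{proof}

\subsection{Commutators}
We commute with the six vector fields
\[
Z_i=e^{-3\de T}U_i,\qquad Z_{i+3}=\la V_i\qquad(i=1,2,3).
\]

\begin{lem}\label{comm}
We have $[\bX,Z_{\mathbf a}]=\sum_{\mathbf b}(c^0+c^1)_{\mathbf{ab}}Z_{\mathbf b}$ on $\Omega_T$. The entries of $c^0$ are symbols, and
\begin{equation}
\tfrac12\big(c^0+(c^0)^{\mathsf T}\big)\leq\vartheta(T)+Ce^{-\de T},\qquad \|c^1\|_{(\ell-1)}\lesssim e^{-\de T},
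\end{equation}
where $\vartheta\geq0$ satisfies $\int_{T_0}^T\vartheta\leq C+\de T$.
\end{lem}

\begin{proof}
\emph{The background.} For a vector $\xi(x,p)\in T_xM$ write $H(\xi)=\xi^iH_i$, and similarly $V(\xi)$ and $U(\xi)$. Let $\dot\xi$ be the covariant derivative of $\xi$ along $\bX_0$. The curvature is $-1$ and $V_jv_i=Q_{ij}/E$. The standard bracket relations of horizontal and vertical lifts therefore give
\[
[\bX_0,H(\xi)]=H(\dot\xi)-E^{-1}V(K\xi),\qquad [\bX_0,V(\xi)]=V(\dot\xi)-E^{-1}H(Q\xi).
\]
The matrix $S$ is parallel along $\bX_0$. Using \eqref{S} we find
\begin{equation}\label{XU}
\begin{aligned}
{}[\bX_0,U(\xi)]&=U(\dot\xi-E^{-1}S\xi)-\frac{m^2}{bE}V(S\xi),\\
[\bX_0,V(\xi)]&=V(\dot\xi+E^{-1}S\xi)-E^{-1}U(Q\xi).
\end{aligned}
\end{equation}
Let $\varpi_{ij}=\ga(\na_ve_i,e_j)$, which is antisymmetric. The commutators with $\pT+\bX_0$ have the matrix
\[
c^0=\begin{pmatrix}-3\de+\varpi-S/E&-e^{-3\de T}m^2S/(\la bE)\\[2pt]-e^{3\de T}\la Q/E&\la'/\la+\varpi+S/E\end{pmatrix}.
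\]
All entries are symbols. Since $m^2/(\la E)\leq e^{-T}$ and $\la/E\lesssim e^{-T}$, the off-diagonal blocks are $O(e^{-(1-3\de)T})$. The upper left block has negative symmetric part.

For the lower right block put $y=me^T$. Then $\la'/\la=-1/(1+y)$ and $S/E\leq\min(1,C_0e^{\de T}/y)$. So its symmetric part is at most
\[
\vartheta=\min\big(y,\,1,\,C_0e^{\de T}/y\big),
\]
where $\vartheta=0$ if $m=0$. With $R=C_0e^{\de T}$ we get
\[
\int_{T_0}^T\vartheta\leq\int_0^\infty\min(y,1,R/y)\,\frac{dy}y=2+\log R .
\]

\emph{The perturbation.} Write $\bY=A^jU_j+\widetilde B^jV_j$ with $\widetilde B=EB-SA$. Then
\[
A,\ \la V_iA\in\cP_0,\qquad U_iA\in\cP_1,\qquad \widetilde B\in E\,\cP_1,\qquad U_i\widetilde B\in E\,\cP_2 .
\]
The coefficients $A$ and $B$ depend on $p$ only through $v$. Hence
\[
V_i\widetilde B=v_iB+Q_{ij}\partial_{v_j}B-(V_iS)A-E^{-1}S\,Q_{ij}\partial_{v_j}A\in\cP_1 .
\]
Together with \eqref{brackets} this gives
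\begin{align*}
[\bY,U_i]&=-(U_iA^j)U_j+A^j[U_j,U_i]-(U_i\widetilde B^j)V_j+\widetilde B^j[V_j,U_i]\in\cP_1\,U+E\,\cP_2\,V,\\
[\bY,\la V_i]&=-(\la V_iA^j)U_j+\la A^j[U_j,V_i]-(V_i\widetilde B^j)\la V_j\in\cP_0\,U+\cP_1\,\la V .
\end{align*}
Let $c^1$ be the matrix of $[\bY,Z_{\mathbf a}]$. Its diagonal blocks lie in $\cP_1$, and its lower left block lies in $e^{3\de T}\cP_0$. Its upper right block lies in $e^{-3\de T}(E/\la)\cP_2\subset e^{(1-2\de)T}\cP_2$. So all entries belong to $e^{(1-2\de)T}\cP_2$, and the bound follows from \eqref{moser} and \eqref{small}.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{L2}
Under assumption \eqref{small},
\[
\sum_{|I|\leq\ell}\|Z^If\|_{L^2}\lesssim e^{(\ell+1)\de T}\|f_0\|_{H^\ell},\qquad \sum_{|I|\leq\ell}\|U^If\|_{L^2}\lesssim e^{(4\ell+1)\de T}\|f_0\|_{H^\ell}.
\]
\end{prop}

\begin{proof}
Let $\cN_r^2=\sum_{|I|=r}\|Z^If\|_{L^2}^2$, summed over all ordered strings, and let $\cN_{\leq r}=\sum_{j\leq r}\cN_j$. For $|I|=r\leq\ell$, the function $\bX Z^If$ consists of three kinds of terms.

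First, the matrix $c^0$ acts on each of the $r$ indices of $Z^If$. By Lemma \ref{comm}, these terms contribute at most $r(\vartheta+Ce^{-\de T})\cN_r^2$ to $\frac12\pT\cN_r^2$.

Second, there are terms $(Z^Jc^0)Z^{J'}f$ with $|J'|\leq r-1$. Their coefficients are symbols, so their norms are $\lesssim\cN_{\leq r-1}$.

Third, there are terms $(Z^Jc^1)Z^{J'}f$ with $|J|\leq r-1$ and $|J|+|J'|\leq r$. Suppose that exactly $i$ entries of $J$ lie in $\{1,2,3\}$. Then $|Z^Jc^1|\lesssim e^{-3i\de T}[c^1]_i$. By Lemma \ref{prod}, the norm of the term is at most a constant times
\[
e^{-\de T}e^{-3i\de T}\sum_{|I'|\leq i}\|U^{I'}Z^{J'}f\|_{L^2}\lesssim e^{-\de T}\cN_{\leq r}.
\]

The flow preserves $dx\,dp$. So $\cN_0$ is constant, and
\[
\pT\cN_r\leq(\ell\vartheta+Ce^{-\de T})\cN_r+C\cN_{\leq r-1}.
\]
Let $\mu=\exp\int_{T_0}^T(\ell\vartheta+Ce^{-\de T'})\,dT'$. Then $\mu\lesssim e^{\ell\de T}$ and $\pT(\cN_r/\mu)\leq C\cN_{\leq r-1}/\mu$. On the initial support, the $Z_{\mathbf a}$ have bounded coefficients with bounded derivatives. Induction on $r$ therefore gives $\cN_r\lesssim(1+T)^r\mu\,\|f_0\|_{H^\ell}$. Both claims follow.
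\end{proof}

\section{Estimates for the energy momentum tensor}
Let $\kappa=(4\ell+5)\de$. Note that $\kappa+\de<\frac12$.

\begin{prop}\label{moments}
Under assumption \eqref{small},
\begin{equation}\label{avg}
\Big\|\int cf\,dp\Big\|_{H^\ell}\lesssim e^{(\kappa-2\de)T}\|c\|_{(\ell)}\|f_0\|_{H^\ell}.
\end{equation}
Moreover,
\begin{equation}\label{Test}
\|\rho\|_{H^\ell}+e^T\|\pT\rho\|_{H^{\ell-1}}+e^{2T}\|\cT-e^{-T}\rho\,dT^2\|_{H^\ell}\lesssim e^{\kappa T}\|f_0\|_{H^\ell},
\end{equation}
and $\|\rho\|_{H^{\ell-1}}\lesssim\|f_0\|_{H^\ell}$.
\end{prop}

\begin{proof}
By \eqref{ibp}, each derivative of $\int cf\,dp$ of order at most $\ell$ is a sum of terms $\int q\,(U^Jc)(U^{J'}f)\,dp$ with $|J|+|J'|\leq\ell$. The fibres of $\Omega_T$ have volume $\lesssim e^{3\de T}$. The Cauchy--Schwarz inequality in $p$, Lemma \ref{prod} and Proposition \ref{L2} give \eqref{avg}.

For $\rho$, take $c=m$. For $\pT\rho$, use \eqref{cont} with $c=m(v+A)$. Here $mv=(m/E)p$ is $e^{-T}b$ times a symbol, and $A\in\cP_0$. So $\|c\|_{(\ell)}\lesssim e^{-(1-\de)T}$.

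For $\cT$, use \eqref{T} with
\[
c=E\tau(h,v)-me^TdT^2=\frac{|p|^2}{E+me^T}\,dT^2+E\big(\tau(0,v)-dT^2\big)+E\big(\tau(h,v)-\tau(0,v)\big).
\]
The first two terms are $b$ times symbols. The third lies in $E\,\cP_0\subset e^{(1+\de)T}\cP_0$. So $\|c\|_{(\ell)}\lesssim e^{2\de T}$, which proves \eqref{Test}. The last claim follows by integrating the bound for $\pT\rho$.
\end{proof}

These estimates are linear in $f_0$ and uniform in $m$. They therefore hold for the total $\rho$ and $\cT$, with $\cD_f$ in place of $\|f_0\|_{H^\ell}$. In Sections 7 and 8, $\rho$ and $\cT$ denote the total quantities.

\section{Energy estimate -- geometry}
Let $\de=1/(10s)$. We consider a solution of \eqref{wave} and \eqref{vlasov} which satisfies \eqref{h0} and the bootstrap assumption
\begin{equation}\label{boot}
\|h\|_s\leq\eta\,e^{-(1-\de)T}\qquad\text{on }[T_0,T_1),
\end{equation}
where $\eta\leq\min(1,\eta_0/2)$. Then \eqref{small} holds with $C_h=1$.

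\subsection{Decomposing the evolution equations}
Put $w=e^Th$. For $\cT=e^{-T}\rho\,dT^2$ and $G=G_0$, the matter term in \eqref{wave} equals $e^{-T}\rho\,\Theta$. Dividing \eqref{wave} by $-G^{00}$, we obtain
\begin{equation}\label{w}
\pT^2w+Lw=\rho\,\Theta+2\beta^i\na_i\pT w+a^{ij}\na_i\na_jw+\cR ,
\end{equation}
where $a^{ij}=-G^{ij}/G^{00}-\ga^{ij}$. Both $\beta$ and $a$ are smooth functions of $h$ which vanish at $h=0$. Since $H^{s-1}$ is an algebra, \eqref{Test} gives
\begin{equation}\label{R}
\|\cR\|_{H^{s-1}}\lesssim\|h\|_s\|w\|_s+\cD_f\,e^{-(1-\kappa-\de)T}.
\end{equation}

Let $\phi=(3-\Delta)^{-1}\rho$. By Proposition \ref{moments} and elliptic regularity,
\begin{equation}\label{phi}
\|\phi\|_{H^s}\lesssim\cD,\qquad \|\phi\|_{H^{s+1}}\lesssim\cD e^{\kappa T},\qquad \|\pT\phi\|_{H^s}\lesssim\cD e^{-T/2}.
\end{equation}
Set $z=w-Pw-\phi\Theta$ and $\pi=\pT w$. Lemma \ref{spec} shows that $z\perp\cK$ and $Lz=Lw-\rho\Theta$. Hence
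\begin{equation}\label{system}
\pT z=\pi-P\pi-(\pT\phi)\Theta,\qquad \pT\pi=-Lz+2\beta^i\na_i\pi+a^{ij}\na_i\na_jz+\cR',
\end{equation}
with $\cR'=\cR+a^{ij}\na_i\na_j(Pw+\phi\Theta)$. The space $\cK$ is finite-dimensional and consists of smooth tensors. So \eqref{boot}, \eqref{R} and \eqref{phi} imply
\begin{equation}\label{R'}
\|\cR'\|_{H^{s-1}}\lesssim\eta\,e^{-(1-\de)T}\|w\|_s+\cD e^{-T/2}.
\end{equation}

\subsection{Energy}

\begin{prop}\label{geom}
If $\eta$ is small enough, depending only on $(M,\ga)$ and $s$, then on $[T_0,T_1)$
\[
\|w-Pw\|_{H^s}+\|\pT w\|_{H^{s-1}}\lesssim\cD,\qquad \|Pw\|_{H^s}\lesssim(1+T-T_0)\cD .
\]
\end{prop}

\begin{proof}
The operator $\Lambda=(1-\Delta)^{(s-1)/2}$ commutes with $L$ and $P$. Define
\[
\cE^2=\|\Lambda\pi\|_{L^2}^2+\langle L\Lambda z,\Lambda z\rangle+\int_Ma^{ij}\langle\na_i\Lambda z,\na_j\Lambda z\rangle .
\]
The elliptic operator $L$ is strictly positive on $\cK^\perp$. So for small $\eta$, $\cE$ is equivalent to $\|z\|_{H^s}+\|\pi\|_{H^{s-1}}$. In particular $\cE(T_0)\lesssim\cD$.

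Differentiate $\cE^2$ and insert \eqref{system}. The terms $\pm2\langle L\Lambda z,\Lambda\pi\rangle$ cancel, and $\langle L\Lambda z,\Lambda P\pi\rangle=0$. After one integration by parts, the terms containing $\na\Lambda\pi$ cancel up to derivatives of $\beta$ and $a$. Since $s-1>5/2$, the Kato--Ponce commutator estimate \cite{KP} gives
\[
\|[\Lambda,\beta^i\na_i]\pi\|_{L^2}+\|[\Lambda,a^{ij}\na_i\na_j]z\|_{L^2}\lesssim\|h\|_{H^s}\,\cE .
\]
The terms with $\pT a$, and the term with $a$ and $P\pi$, are $\lesssim\|h\|_s\cE^2$. Altogether,
\[
\pT\cE\lesssim\|h\|_s\,\cE+\|\cR'\|_{H^{s-1}}+\|\pT\phi\|_{H^s}.
\]

Let $\cE^*(T)=\sup_{[T_0,T]}\cE$. Integrating $\pT Pw=P\pi$ gives
\[
\|w\|_s\lesssim(1+T-T_0)(\cD+\cE^*).
\]
We insert this in \eqref{R'} and integrate in time. The result is $\cE^*\lesssim\cD+\eta(\cD+\cE^*)$. For small $\eta$ we conclude that $\cE^*\lesssim\cD$, and the claims follow.
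\end{proof}

\section{Global existence and completeness}

\subsection{Local existence}\label{s:local}
Consider data for \eqref{wave} and \eqref{vlasov} at a time $T_*$ with $\|h\|_s\leq\eta_0/2$ and $\sum_n\|f_n\|_{H^{s-1}}<\infty$. Suppose that $m_n\in[0,1]$ and that all $f_n$ are supported in $\{R^{-1}\leq E\leq R\}$. Then there is a unique local solution, continuous in time with values in these spaces. Its lifespan is bounded below in terms of $T_*$, $R$ and the norms.

This follows from the usual iteration, cf.\ \cite{CB,Ri13}, and we explain why it is uniform in the masses. By \eqref{logE}, the supports stay in $\{(2R)^{-1}\leq E\leq2R\}$ for a short time. On this compact set, the coefficients in \eqref{vlasov} and \eqref{T} are smooth functions of $(x,p,h,\na h)$, with bounds independent of $m$. For given $h$, the linear transport estimate bounds $\sum_n\|f_n\|_{H^{s-1}}$, and hence $\|\cT\|_{H^{s-1}}$. The linear wave estimate then bounds the next iterate in $\|\cdot\|_s$. Differences of iterates contract in the norms with one derivative less, because $H^{s-2}(M)$ acts by multiplication on $H^{s-2}(M\times\mathbb R^3)$.

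The gauge propagates in the standard way. The transport equation makes $\cT$ divergence-free. So \eqref{reduced} and the Bianchi identity give a linear homogeneous wave equation for $\cC$. Initially $\cC=0$, and the constraints then force $\pT\cC=0$. Hence $\cC\equiv0$ and \eqref{EV} holds.

\subsection{Improving the bootstrap conditions -- Global existence}
Fix $\eta$ as in Proposition \ref{geom}. For small $\varepsilon$, \eqref{data} and \eqref{h0} imply \eqref{boot} at $T_0$, with $\eta/2$ in place of $\eta$. Let $[T_0,T_1)$ be the maximal interval on which the solution exists and satisfies \eqref{boot}. On this interval, Proposition \ref{geom} gives \eqref{rates}. Since $\cD\leq\varepsilon e^{\de T_0}$,
\[
\|h\|_s\leq C\varepsilon\,(1+T-T_0)e^{-\de(T-T_0)}\,e^{-(1-\de)T}\leq\tfrac\eta2\,e^{-(1-\de)T},
\]
provided that $\varepsilon$ is small. The choice of $\varepsilon$ does not depend on $T_0$.

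Suppose that $T_1<\infty$. Then Lemma \ref{supp} and Proposition \ref{L2} bound the supports and $\sum_n\|f_n\|_{H^{s-1}}$ up to $T_1$. The solution therefore extends beyond $T_1$ and still satisfies \eqref{boot}, a contradiction. So $T_1=\infty$.

\subsection{Future completeness}
Every future directed causal geodesic is a characteristic of \eqref{vlasov} for some $m\geq0$. By \eqref{logE}, $E$ stays between a positive constant and a multiple of $e^T$. So the geodesic exists for all $T\geq T_0$. Its affine parameter $\varsigma$ satisfies
\[
\frac{dT}{d\varsigma}=e^{-2T}G^{0\nu}p_\nu\lesssim e^{-2T}E\lesssim e^{-T}.
\]
Hence $\varsigma\to\infty$. This proves Theorem \ref{T1}. \qed

\subsection{Proof of Corollary \ref{C3}}
The scale factor $\mathsf a$ of the FLRW solution satisfies, in proper time,
\[
\dot{\mathsf a}^2=1+\frac1{3\mathsf a^2}\sum_n\int F_n\sqrt{m_n^2\mathsf a^2+|p|^2}\,dp .
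\]
Thus $\mathsf a\to\infty$, and $0\leq\dot{\mathsf a}-1\lesssim1/\mathsf a$ for $\mathsf a\geq1$. The data on the slice $\mathsf a=t_0$ are $(t_0^2\ga,\,t_0\dot{\mathsf a}\ga,\,(F_n))$. They satisfy $\cD\leq D_*$ with $D_*$ independent of $t_0\geq1$. Choose $t_0$ so large that this slice lies in the future of the given one and $D_*+1\leq\varepsilon t_0^\de$.

Between the two slices we use Cauchy stability. The argument of Section \ref{s:local} applies equally in the wave map gauge relative to the FLRW metric. That metric is smooth, and the $F_n$ have one extra derivative. So the linear estimates control the difference of the two solutions in the top-order norms. On this compact time interval, each dyadic piece spreads over a bounded number of shells, so the norms \eqref{norm} of the differences remain small as well. Sufficiently close data therefore reach the slice $\mathsf a=t_0$ with $\cD\leq D_*+1$, and Theorem \ref{T1} applies. \qed

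\section{Decay and asymptotics}
We now prove Theorem \ref{T2}. By \eqref{rates}, assumption \eqref{small} holds for \emph{every} small $\de>0$, with a suitable $C_h$. So in Sections 4--6 and in \eqref{R}, each loss $e^{C\de T}$ may be replaced by $e^{\sigma T}$, with $\sigma>0$ arbitrary. Constants may now depend on $\sigma$ and on the solution.

\subsection{The metric}
By \eqref{Test}, the total density satisfies $\rho=\rho_\infty+O(e^{-(1-\sigma)T})$ in $H^{s-2}$, and $\cT$ has the stated expansion. The integral of $\rho$ is conserved by \eqref{cont}. By \eqref{w} and \eqref{R},
\[
(\pT^2+L)(w-\Phi\Theta)=r,\qquad \|r\|_{H^{s-2}}\lesssim e^{-(1-\sigma)T}.
\]
The tensor
\[
\int_T^\infty\frac{\sin((T'-T)\sqrt L)}{\sqrt L}\,r(T')\,dT'
\]
solves the same equation and is $O(e^{-(1-\sigma)T})$ in $H^{s-1}$. Subtracting it from $w-\Phi\Theta$ defines $w_{\rm lin}$ and proves (i).

\subsection{Massive particles}
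The $00$-component $\omega$ of $w_{\rm lin}$ satisfies $\omega=-\pT(3-\Delta)^{-1}\pT\omega$, and $\pT\omega$ is bounded in $H^{s-2}$. So its time integral is bounded in $H^s$. Hence
\begin{equation}\label{Xi}
\Xi=\int_{T_0}^Tw_{00}\,dT'=T\Phi+O(1)\quad\text{in }H^{s-1}.
\end{equation}

Consider a normalized species with $m>0$. On its support, $v$ and $A$ are $O(e^{-(1-\sigma)T})$, and $E=me^T+O(e^{\sigma T})$. Since $\psi(h,0)=-\frac12h_{00}+O(|h|^2)$, it follows that
\[
EB=\tfrac m2\na w_{00}+O(e^{-(1-\sigma)T}).
\]
Because $\la\geq m$, Proposition \ref{L2} and Lemma \ref{supp} give $\|Hf\|_{L^1}+\|Vf\|_{L^1}\lesssim e^{\sigma T}$. Therefore
\[
\big\|\pT\big[f(T,x,p+\tfrac m2d_x\Xi)\big]\big\|_{L^1}=\big\|\pT f+\tfrac m2\na^iw_{00}V_if\big\|_{L^1}\lesssim e^{-(1-2\sigma)T},
\]
which is integrable in time. The shift of $p$ is compatible with the scaling in \eqref{norm}. The $L^1$-norms of the dyadic pieces of a massive species are conserved and summable. So (ii) follows by dominated convergence.

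\subsection{Massless particles}\label{s:massless}
Consider a normalized species with $m=0$. By \eqref{logE}, its support stays in a fixed annulus $R^{-1}\leq|p|\leq R$. Here $Q$ is the projection onto $p^\perp$ and $S=|p|Q$. Put $U_i^\perp=Q_{ij}U_j$.

\emph{Step 1: $U^\perp f$ decays weakly.} Fix a large $T$. Let $\widetilde f$ solve $(\pT+\bX_0)\widetilde f=0$ and agree with $f$ at time $2T/3$. By \eqref{XU}, $|U^\perp\widetilde f|$ decays at unit exponential rate along the flow $\Psi$ of $\bX_0$. With Proposition \ref{L2} this gives
\[
\|U^\perp\widetilde f(T)\|_{L^2}\lesssim e^{-T/3+\sigma T}.
\]
On the annulus we have $|d\Psi_{T'}|\lesssim e^{|T'|}$, and $|\bY|\lesssim e^{-(1-\sigma)T'}$ at time $T'$. For a test function $\zeta$, it follows that
\[
\Big|\iint(f-\widetilde f)(T)\,\zeta\Big|=\Big|\int_{2T/3}^T\iint f\,\bY(\zeta\circ\Psi_{T-T'})\,dT'\Big|\lesssim e^{-T/3+\sigma T}\|\zeta\|_{H^1}.
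\]
Write $\equiv$ for equality up to $O(e^{-T/4})$ in $H^{-2}(M)$. After moving $U^\perp$ onto the test function in the term with $f-\widetilde f$, the two bounds give
\begin{equation}\label{weak}
\int|p|\,U^\perp f\,dp\equiv0,\qquad \int U^\perp f\otimes p\,dp\equiv0 .
\end{equation}

\emph{Step 2: a closed system for the moments.} Let $u$, $\jmath$, $\Pi$ and $\Pi^{(3)}$ be the integrals of $|p|f$ against $1$, $v$, $v^{\otimes2}$ and $v^{\otimes3}$. The transport equation gives
\[
\pT u+\Div\jmath\equiv0,\qquad \pT\jmath+\Div\Pi\equiv0,\qquad \pT\Pi+\Div\Pi^{(3)}\equiv0 .
\]
We have $V_jK_{ij}=-2p_i$ and $V_j(v_kK_{ij})=|p|(\ga_{ik}-3v_iv_k)$. Integrating by parts in \eqref{weak} therefore yields
\[
\na u-\Div\Pi+2\jmath\equiv0,\qquad \na\jmath-\Div\Pi^{(3)}+3\Pi-u\ga\equiv0 .
\]
Eliminating the divergences of $\Pi$ and $\Pi^{(3)}$, we arrive at
\begin{equation}\label{tele}
\pT u+\Div\jmath\equiv0,\qquad \pT\jmath+2\jmath+\na u\equiv0,\qquad \pT\Pi+3\Pi-u\ga+\na\jmath\equiv0 .
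\end{equation}

\emph{Step 3: convergence.} We solve the first two equations by the Hodge decomposition. The mean of $u$ has exponent $0$, and the coclosed part of $\jmath$ has exponent $-2$. Each eigenvalue $\nu>0$ of $-\Delta$ on functions contributes the matrix
\[
\begin{pmatrix}0&\sqrt\nu\\-\sqrt\nu&-2\end{pmatrix}.
\]
Its eigenvalues are $-1\pm\sqrt{1-\nu}$, and it is uniformly diagonalizable for large $\nu$. By Duhamel's formula, $(u,\jmath)$ converges exponentially in $H^{-2}$ to $(u_\infty,0)$, with $u_\infty$ constant. The third equation in \eqref{tele} then gives $\Pi\to\frac13u_\infty\ga$ exponentially in $H^{-3}$.

By \eqref{avg}, all these moments are $O(e^{\sigma T})$ in $H^{s-1}$ for every $\sigma>0$. Interpolation gives exponential convergence in $H^{s-2}$. By \eqref{T} and \eqref{avg},
\[
e^{2T}\cT=u\,dT^2-dT\otimes\jmath-\jmath\otimes dT+\Pi+O(e^{-(1-\sigma)T}).
\]
All bounds are linear in $\|f_0\|_{H^\ell}$, so they can be summed over the dyadic pieces. Finally, \eqref{logE} shows that $\int_Mu$ stays comparable to its initial value. This proves (iii) and completes the proof of Theorem \ref{T2}. \qed

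\subsection{Optimality of the rates}

\begin{prop}\label{sharp}
If the total rest mass is positive, then $\limsup_{t\to\infty}t\|h-Ph\|_{L^2}>0$. If $\cK\neq0$, there are arbitrarily small vacuum data for which $\|Ph\|_{L^2}\gtrsim t^{-1}\log t$ at late times.
\end{prop}

\begin{proof}
By \eqref{Xi}, the time average of $th_{00}$ tends to $\Phi$. This function is nonzero if the rest mass is positive, which proves the first claim.

For the second, let $0\neq\xi\in\cK$, $t_0=1$ and $\epsilon>0$. The data $g_0=\omega^4\ga$ and $k_0=g_0+\epsilon\omega^{-2}\xi$ satisfy the vacuum constraints if
\[
-8\Delta\omega-6\omega+6\omega^5=\epsilon^2|\xi|^2\omega^{-7}.
\]
The linearization at $\omega=1$, $\epsilon=0$ is $24-8\Delta$. The implicit function theorem therefore gives a solution $\omega=1+O(\epsilon^2)$ for small $\epsilon$. Then $\cD\lesssim\epsilon$ and $P\pT w(0)=2\epsilon\xi+O(\epsilon^2)$. By \eqref{w}, \eqref{R} and \eqref{rates},
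\[
P\pT^2w=O\big(\epsilon^2(1+T)^2e^{-T}\big).
\]
So $P\pT w$ tends to $2\epsilon\xi+O(\epsilon^2)\neq0$, and $Pw$ grows linearly in $T$.
\end{proof}

The first obstruction is also visible in the curvature. By Theorem \ref{T2}(i), the scalar curvature of $\overline g$ is $t^{-3}(\rho_\infty+o(1))$, one power of $t$ below the natural scale $t^{-2}$.

\section*{Appendix. Formulae -- metric}
The conformal transformation law for \eqref{metric} is
\[
2\Ric[\overline g]=2\Ric[G]-4(\na^G)^2T+4\,dT^2-2(\Box_GT+2G^{00})G .
\]
This vanishes for $h=0$. Let $W_\nu=\hn^\mu h_{\mu\nu}-\frac12\hn_\nu\tr_{G_0}h$, so that the linear part of $\cC_\nu$ is $W_\nu-2h_{0\nu}$. The three terms above which depend on $h$ have the linear parts
\begin{align*}
2\Ric[G]&:\quad-\Box_{G_0}h+(\cM-4)h+2\hn_{(\mu}W_{\nu)},\\
-4(\na^G)^2T&:\quad2\pT h-4\hn_{(\mu}h_{\nu)0},\\
-2(\Box_GT+2G^{00})G&:\quad4h-2(W_0-2h_{00})G_0 .
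\end{align*}
In the first line we used the curvature term of the Lichnerowicz Laplacian of $G_0$. It maps the components $(h_{00},h_{0i},h_{ij})$ to $(0,\,-2h_{0i},\,-6h_{ij}+2\ga^{kl}h_{kl}\ga_{ij})$, and hence equals $\cM-4$. The sum of the three lines is the linear part of
\[
-\Box_{G_0}h+2\pT h+\cM h+2\na^G_{(\mu}\cC_{\nu)}-2\cC_0G .
\]
As in every wave map gauge, second derivatives of $h$ enter $2\Ric[G]-2\na^G_{(\mu}\cC_{\nu)}$ only through $-G^{\alpha\beta}\hn_\alpha\hn_\beta h$. The remaining terms are built from $h$, $\hn h$ and the $\hn$-parallel tensors $G_0$ and $dT$. This proves \eqref{wave}.

\end{document}
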